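\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\law}{\mathcal{L}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lst}{\le_{\mathrm{st}}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ba}{\mathbf{a}}

\title{\bf\Large Bounded size biased couplings for log concave\\ occupancy models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartroff, Goldstein and I\c{s}lak proved that weighted threshold counts in occupancy models with log concave marginals have bounded size biased couplings. We give a short proof of both parts of their theorem, with the same constants, from one observation. If $k$ consecutive values are deleted from a log concave distribution and the gap is closed, the new mass function crosses the old one at most once. The argument needs no hazard functions, transition probabilities or iteration.
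\end{abstract}

\section{Introduction}

The vertex degrees of a random graph, and the numbers of balls that land in each of $m$ urns, are examples of an \emph{occupancy model}: a vector $\mathbf M=(M_\alpha)_{\alpha\in[m]}$ of integer valued random variables, where $[m]=\{1,\dots,m\}$. For positive weights $w_\alpha$ and integer thresholds $d_\alpha$, consider
\begin{equation}\label{Y}
Y_{ge}=\sum_{\alpha\in[m]}w_\alpha\one(M_\alpha\ge d_\alpha)
\quad\mbox{and}\quad
Y_{ne}=\sum_{\alpha\in[m]}w_\alpha\one(M_\alpha\ne d_\alpha).
\end{equation}
The main theorem of Bartroff, Goldstein and I\c{s}lak \cite[Theorem 2.1]{BGI} couples each of these sums to a size biased version that exceeds it by at most an explicit constant. It assumes that each $M_\alpha$ is log concave, and that a unit change in $M_\alpha$ has a bounded effect on the remaining summands. We restate it as Theorem \ref{main} below and give it a simpler proof.

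The difficulty is to show that conditioning a log concave variable $M$ on $\{M\ge d\}$ or on $\{M\ne d\}$ moves it only a bounded distance. In both cases of the theorem, the conditioning deletes a finite block of consecutive values, say $k$ of them. Slide the mass to the right of the block $k$ steps to the left, and call the resulting variable $K$. Comparing mass functions shows that $K$ is stochastically smaller than $M$, and by symmetry $K+k$ is stochastically larger. The conditioned variable always equals $K$ or $K+k$, so it can be placed within distance $k$ of $M$.

Couplings of this kind were found by Goldstein and Penrose \cite[Lemmas 3.2 and 3.3]{GP} for a binomial variable conditioned to be nonzero. They were extended to log concave variables in \cite{BGI} through explicit transition probabilities, and were used in that form in \cite{BBR}. Closest to our method is Section 7 of Arratia and Baxendale \cite{AB}, which uses stochastic inequalities and the quantile coupling to treat a sum of independent indicators conditioned to be nonzero. We follow them in this use of quantiles. We also use the classical principle that a single crossing implies stochastic order \cite[Section 1.A]{SS}. The step we have not seen elsewhere is closing the gap, which lets that principle handle both conditionings at once.

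We need little background. If $Y\ge0$ has mean $\mu\in(0,\infty)$, a variable $Y^s$ has the $Y$-\emph{size biased} distribution when $E[Yf(Y)]=\mu E[f(Y^s)]$ for all bounded measurable $f$. Write $\law(X)$ for the law of $X$, and $X\lst X'$ if $P(X>t)\le P(X'>t)$ for all $t$. The quantile function $Q_X(u)=\inf\{t:P(X\le t)\ge u\}$ satisfies
\begin{equation}\label{quantile}
Q_{X+c}=Q_X+c,\qquad\mbox{and}\qquad Q_X\le Q_{X'}\ \mbox{ whenever } X\lst X'.
\end{equation}
For $V$ uniform on $(0,1)$, the variable $Q_X(V)$ has law $\law(X)$. The \emph{quantile coupling} uses the same $V$ for all the variables concerned.

Ghosh and Goldstein \cite{GG} discovered that bounded size biased couplings imply concentration. The following form is due to \cite{AB} and is quoted as Theorem 1.1 in \cite{BGI}.

\begin{theorem}\label{tail}
Let $Y\ge0$ have mean $\mu\in(0,\infty)$, and suppose that $Y^s\le Y+c$ in some coupling, where $c>0$. Then $P(Y\ge x)$ for $x\ge\mu$, and $P(Y\le x)$ for $0\le x\le\mu$, are at most
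\begin{equation}\label{poisson}
(\mu/x)^{x/c}\,e^{(x-\mu)/c},
\end{equation}
where the first factor is read as $1$ at $x=0$.
\end{theorem}

Section \ref{sec:main} contains the whole proof of the main theorem, and uses no outside fact beyond the quantile coupling. Section \ref{sec:app} derives applications, and Section \ref{sec:comp} compares the proof with earlier ones. For completeness, Appendix \ref{sec:tail} proves Theorem \ref{tail}.

\section{Bounded couplings under log concavity}\label{sec:main}

An integer valued variable $M$ with mass function $p_x=P(M=x)$ is \emph{log concave} (LC) if its support is an interval of integers on which $p_{x+1}/p_x$ is nonincreasing. In that case
\begin{equation}\label{LC}
p_x\,p_{y+k}\le p_{x+k}\,p_y\qquad\mbox{for all integers $x\le y$ and $k\ge0$.}
\end{equation}
Indeed, if the left side is nonzero then $x,\dots,y+k$ all lie in the support, and we multiply the inequalities $p_{y+i+1}/p_{y+i}\le p_{x+i+1}/p_{x+i}$ over $0\le i<k$.

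\begin{lemma}\label{gap}
Let $M$ be LC, let $D=\{l,\dots,l+k-1\}$ be a block of $k\ge0$ integers, and suppose that $q=P(M\notin D)>0$. Then $M$ can be coupled to a variable $M'$ with law $\law(M\mid M\notin D)$ so that $|M'-M|\le k$. If $P(M<l)=0$, the coupling also satisfies $M'\ge M$.
\end{lemma}

\begin{proof}
Take $M'$ with the conditional law, and close the gap by setting $K=M'-k\one(M'\ge l)$. The mass function of $K$ is
\[
r_x=\begin{cases}p_x/q,&x<l,\\ p_{x+k}/q,&x\ge l.\end{cases}
\]
Suppose that $r_x<p_x$. As $q\le1$, this forces $x\ge l$ and $p_{x+k}<qp_x$. By \eqref{LC}, every $y\ge x$ then satisfies $p_{y+k}\le qp_y$, that is, $r_y\le p_y$. So for each $t$, either $r\ge p$ at all integers up to $t$, or $r\le p$ at all integers beyond $t$. In both cases $P(K>t)\le P(M>t)$. Hence $K\lst M$.

Apply this conclusion to the LC variable $-M$ and the block $-D$. Closing the gap in $-M'$ gives $-M'-k\one(M'<l)=-(K+k)$, so $-(K+k)\lst -M$. Thus $K\lst M\lst K+k$, and by \eqref{quantile} the quantile coupling has
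\begin{equation}\label{sandwich}
K\le M\le K+k.
\end{equation}
Recover $M'$ as $K+k\one(K\ge l)$. It is one of the two endpoints in \eqref{sandwich}, and it is always the upper one if $P(M<l)=0$.
\end{proof}

Now let $\mS_\alpha$ be the support of $M_\alpha$, and put
\[
a_\alpha=\inf\mS_\alpha,\qquad |\bw|=\max_\alpha w_\alpha,\qquad |\bd|=\max_\alpha d_\alpha,\qquad |\bd-\ba|=\max_\alpha(d_\alpha-a_\alpha).
\]

\begin{definition}\label{property}
Let $B\ge0$ and $\star\in\{\ge,\ne\}$. The model has Property $(B,\star)$ if, for each $\alpha\in[m]$, there are random vectors $\mathbf N_a=(N_{\beta,a})_{\beta\in[m]}$, $a\in\mS_\alpha$, on one probability space, with $\law(\mathbf N_a)=\law(\mathbf M\mid M_\alpha=a)$ and
\begin{equation}\label{step}
\sum_{\beta\ne\alpha}w_\beta\one(N_{\beta,b}\star d_\beta)\le\sum_{\beta\ne\alpha}w_\beta\one(N_{\beta,a}\star d_\beta)+|\bw|B
\end{equation}
almost surely. Here $a,b\in\mS_\alpha$ range over the pairs with $b=a+1$ when $\star$ is $\ge$, and over those with $|b-a|=1$ when $\star$ is $\ne$.
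\end{definition}

In \cite{BGI} the vectors $\mathbf N_a$ are the counts of coupled underlying configurations, and \eqref{step} is required for all weights and thresholds. The hypotheses there therefore imply those used here. A positive constant is its own size biased version, so we assume that the sum under discussion is not constant. Its mean is then positive, and in the case of $Y_{ge}$ we have $|\bd-\ba|\ge1$.

\begin{theorem}[\cite{BGI}, Theorem 2.1]\label{main}
Suppose that $M_\alpha$ is LC for every $\alpha\in[m]$.
\begin{enumerate}
\item If Property $(B,\ge)$ holds and every $a_\alpha$ is finite, there is a coupling in which
\[Y_{ge}^s\le Y_{ge}+|\bw|(B|\bd-\ba|+1).\]
\item If Property $(B,\ne)$ holds, there is a coupling in which
\[Y_{ne}^s\le Y_{ne}+|\bw|(B+1).\]
\end{enumerate}
\end{theorem}

\begin{proof}
In Part 1 let $Y=Y_{ge}$, $D_\alpha=\{x\in\mathbb Z:a_\alpha\le x<d_\alpha\}$ and $k=|\bd-\ba|$. In Part 2 let $Y=Y_{ne}$, $D_\alpha=\{d_\alpha\}$ and $k=1$. In both cases $D_\alpha$ is a block of at most $k$ integers and $Y=\sum_\alpha w_\alpha\one(M_\alpha\notin D_\alpha)$. Put $q_\alpha=P(M_\alpha\notin D_\alpha)$, $\mu=EY=\sum_\alpha w_\alpha q_\alpha$ and $c=|\bw|(Bk+1)$.

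Fix $\alpha$ with $q_\alpha>0$, and let $T(a)$ be the relevant sum in \eqref{Y} evaluated at $\mathbf N_a$, so that $\law(T(a))=\law(Y\mid M_\alpha=a)$. Let $(R,R')$ be the pair given by Lemma \ref{gap} for $M_\alpha$ and $D_\alpha$, taken independent of $(\mathbf N_a)_{a\in\mS_\alpha}$. Then
\[
\law(T(R))=\law(Y)\quad\mbox{and}\quad\law(T(R'))=\law(Y\mid M_\alpha\notin D_\alpha).
\]
We can pass from $R$ to $R'$ in at most $k$ unit steps within $\mS_\alpha$, all of them upward in Part 1. Using \eqref{step} at each step, and bounding the summand indexed by $\alpha$ by $|\bw|$, gives $T(R')\le T(R)+c$. Consequently, for every $t$,
\begin{equation}\label{average}
\mu P(Y^s>t)=E[Y\one(Y>t)]=\sum_{\alpha:\,q_\alpha>0}w_\alpha q_\alpha P(Y>t\mid M_\alpha\notin D_\alpha)\le\mu P(Y+c>t).
\end{equation}
So $Y^s\lst Y+c$, and the quantile coupling has $Y^s\le Y+c$.
\end{proof}

\begin{remark}\label{blocks}
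The same proof applies to $\sum_\alpha w_\alpha\one(M_\alpha\notin D_\alpha)$ for arbitrary blocks $D_\alpha$ of at most $k$ integers. If the analogue of \eqref{step} holds for $|b-a|=1$, it gives $c=|\bw|(Bk+1)$.
\end{remark}

\begin{remark}\label{explicit}
The explicit formulas of \cite[Lemma 2.1]{BGI} can be read off afterwards. For $D=\{d\}$, the coupling \eqref{sandwich} moves $M$ up only from values $x\ge d$, and down only from values $x\le d$. Hence $P(M=x,M'=x+1)=P(M'>x)-P(M>x)$ for $x\ge d$, and for such $x$ in the support,
\[
P(M'=x+1\mid M=x)=\frac{p_d\,P(M>x)}{p_x\,P(M\ne d)}.
\]
With its mirror image, this is the transition rule in Part 3 of that lemma. Parts 1 and 2 follow on replacing $\law(M)$ by the LC laws $\law(M\mid M\ge d)$ and $\law(M\mid M\le d)$.
\end{remark}

\section{Applications}\label{sec:app}

In the models below each count is a sum of independent indicators, and the next lemma supplies the hypotheses of Theorem \ref{main}. Its content is known: see \cite{KG} for log concavity, and \cite{Efron} and \cite[Lemma 2.2]{BBKM} for the monotone coupling. We include an elementary induction so that the applications are self-contained.

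\begin{lemma}\label{chain}
Let $\mU=(U_1,\dots,U_n)$ have independent coordinates, let $E_1,\dots,E_n$ be measurable sets, and let $M=\sum_j\one(U_j\in E_j)$ have support $\mS$. Then $M$ is LC. Moreover, there are vectors $\mU_a$, $a\in\mS$, on one space and with laws $\law(\mU\mid M=a)$, such that $\mU_{a+1}$ arises from $\mU_a$ by moving a single coordinate $j$ from outside $E_j$ into $E_j$.
\end{lemma}

\begin{proof}
Coordinates with $P(U_j\in E_j)\in\{0,1\}$ can be sampled once and held fixed, so assume that there are none. Then $\mS=\{0,\dots,n\}$. The case $n=0$ is trivial. For $n\ge1$, let $s$ be the mass function and $(\mathcal W_a)$ the family obtained for the first $n-1$ coordinates, and let $\theta=P(U_n\in E_n)$. Then $p_a=\theta s_{a-1}+(1-\theta)s_a$, and by \eqref{LC} for $s$,
\begin{align*}
p_a^2-p_{a-1}p_{a+1}={}&\theta^2(s_{a-1}^2-s_{a-2}s_a)+(1-\theta)^2(s_a^2-s_{a-1}s_{a+1})\\
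&+\theta(1-\theta)(s_{a-1}s_a-s_{a-2}s_{a+1})\ \ge\ 0.
\end{align*}

The numbers $t_a=P(U_n\in E_n\mid M=a)=\theta s_{a-1}/p_a$ satisfy $0=t_0\le\dots\le t_n=1$, because $s_{a-1}s_{a+1}\le s_a^2$. Independently of each other and of $(\mathcal W_a)$, take $V$ uniform on $(0,1)$, $Z_0$ with law $\law(U_n\mid U_n\notin E_n)$, and $Z_1$ with law $\law(U_n\mid U_n\in E_n)$. Put $e_a=\one(V\le t_a)$ and $\mU_a=(\mathcal W_{a-e_a},Z_{e_a})$. Conditioning on $e_a$ shows that $\mU_a$ has the required law. When $a$ increases by one, exactly one of $a-e_a$ and $e_a$ increases by one, and the other is unchanged.
\end{proof}

\subsection{Degree counts and multinomial occupancy}

The following result contains Theorems 3.1 and 3.4 of \cite{BGI}, which are the two theorems deduced there from the main one.

\begin{theorem}\label{models}
The tail bounds \eqref{poisson} hold for $Y_{ge}$ and $Y_{ne}$, with their respective means and the following constants.
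\begin{enumerate}
\item If $M_\alpha$ is the degree of vertex $\alpha$ in a graph with independent edges of arbitrary probabilities, then $c_{ge}=|\bw|(|\bd|+1)$ and $c_{ne}=2|\bw|$.
\item If $M_\alpha$ is the number of balls in urn $\alpha$, the balls being placed independently with arbitrary distributions, then $c_{ge}=|\bw|$ and $c_{ne}=2|\bw|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{chain} to $M_\alpha$, with the edge indicators or the ball locations as coordinates. In the graph, a step adds one edge at $\alpha$ and so changes one other degree. This gives Properties $(1,\ge)$ and $(1,\ne)$. In the urn model, a step moves one ball into urn $\alpha$ and so lowers one other count. This gives Properties $(0,\ge)$ and $(1,\ne)$. Since $a_\alpha\ge0$, Theorems \ref{main} and \ref{tail} finish the proof.
\end{proof}

\subsection{Covered volume in germ-grain models}

Germ-grain models are treated in \cite{BGI} by separate constructions. We do not revisit the neighbor counts considered there, but the covered volumes fall under the argument of Section \ref{sec:main}.

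Place $m$ balls of fixed radii, each of volume at most $v$, at independent random centers in a flat torus, and let $M(x)$ be the number of balls covering $x$. Let $w\ge0$ be a bounded measurable function and $d$ a measurable function with values in $[m]$, with suprema $|\bw|$ and $|\bd|$. Put
\[
Y_{ge}=\int w(x)\one(M(x)\ge d(x))\,dx,\qquad Y_{ne}=\int w(x)\one(M(x)\ne d(x))\,dx.
\]

\begin{theorem}\label{volume}
The tail bounds \eqref{poisson} hold for these variables with $c_{ge}=|\bw||\bd|v$ and $c_{ne}=2|\bw|v$.
\end{theorem}

\begin{proof}
Fix $x$ and apply Lemma \ref{chain} to $M(x)$. A step moves one ball. This changes $M(\cdot)$ only on the old and new positions of the ball, and increases it only on the new one. So a step raises $Y_{ge}$ by at most $|\bw|v$, and changes $Y_{ne}$ by at most $2|\bw|v$. Lemma \ref{gap} calls for at most $|\bd|$ upward steps in the first case, and at most one step in the second. Now \eqref{average} holds with the sum over $\alpha$ replaced by an integral over $x$, and Theorem \ref{tail} applies.
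\end{proof}

\begin{remark}
The constant $c_{ge}$ agrees with \cite[Theorem 3.2]{BGI}. There $c_{ne}$ is stated as $|\bw|v$, but that value is too small. On a long circle take two disjoint arcs $I,J$ of length $v=2$, and let $m=2$, $d\equiv1$ and $w=\one_{I\cup J}$. Let one ball be $J$, and let the other be $J$ with probability $\varepsilon$ and $I$ otherwise. Then $Y_{ne}$ equals $4$ with probability $\varepsilon$ and $0$ otherwise. So $P(Y_{ne}\ge3)=\varepsilon$, whereas \eqref{poisson} with $c=2$ and $x=3$ is $O(\varepsilon^{3/2})$. As $Y_{ne}$ is bounded and continuous in the centers, the violation for small $\varepsilon$ persists when their laws are approximated weakly by strictly positive densities.
\end{remark}

\section{Comparisons}\label{sec:comp}

The proof of Theorem \ref{main} in \cite{BGI} has the following stages.
\begin{enumerate}
\item Log concavity is shown to imply a monotone hazard function (Lemma 2.2 there).
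\item Formulas for upward and downward transition probabilities are proposed, shown to lie in $[0,1]$, and checked to produce the right laws (Lemma 2.1, Parts 1 and 2).
\item For $\{M\ne d\}$, the two transitions are mixed with a further coin, and the resulting law is verified case by case (Lemma 2.1, Part 3).
\item For $\{M\ge d\}$, the upward transition is iterated through the intermediate conditional laws (Corollary 2.1).
\item The conditional configurations are evaluated at the coupled counts, and a random summand is selected as in \cite{GR}.
\end{enumerate}
The condensed account of the case $\{M\ne d\}$ in \cite[Section 2.2]{BBR} uses the same formulas and leaves their verification to the reader. The arguments of \cite{GP} and \cite{AB} concern sums of independent indicators conditioned to be nonzero, and do not give the general theorem.

Lemma \ref{gap} replaces the first four stages with one comparison of two mass functions. No conditional law has to be verified, since the quantile coupling has the correct marginals automatically. The endpoints of the support need no separate treatment, and the bound and the monotonicity required for $Y_{ge}$ both come from \eqref{sandwich}. When $D$ is an initial segment of the support, $K\lst M$ is the familiar ``new better than used'' property of log concave laws \cite{BP}. The lemma extends it to a block in any position, where reflection supplies the matching upper bound.

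We keep the idea of the fifth stage from \cite{BGI}, and the decomposition in \eqref{average} is the identity underlying \cite{GR}. Using it only for tail probabilities removes the random index, and with it the need to construct the couplings for different $\alpha$ on one space.

\appendix
\section{The tail bounds}\label{sec:tail}

This is the moment generating function argument of \cite[Section 4]{AB}. A routine truncation takes the place of their preliminary proof that the moment generating function is finite.

\begin{proof}[Proof of Theorem \ref{tail}]
Let $\varphi(\theta)=Ee^{\theta Y}$ and $\varphi_n(\theta)=Ee^{\theta(Y\wedge n)}$. Since $Y^s\wedge n\le(Y\wedge n)+c$, for $\theta\ge0$ we have
\[
\varphi_n'(\theta)\le E[Ye^{\theta(Y\wedge n)}]=\mu Ee^{\theta(Y^s\wedge n)}\le\mu e^{c\theta}\varphi_n(\theta).
\]
For $\theta<0$ no truncation is needed, and $\varphi'(\theta)=\mu Ee^{\theta Y^s}\ge\mu e^{c\theta}\varphi(\theta)$. Integrate the logarithmic derivatives between $0$ and $\theta$, and in the first case let $n\to\infty$ by monotone convergence. This yields
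\[
\log\varphi(\theta)\le\frac{\mu}{c}\left(e^{c\theta}-1\right)\qquad\mbox{for all real $\theta$.}
\]
By Markov's inequality, $e^{-\theta x}\varphi(\theta)$ bounds $P(Y\ge x)$ when $\theta\ge0$, and $P(Y\le x)$ when $\theta\le0$. For $x>0$, the choice $\theta=c^{-1}\log(x/\mu)$ gives \eqref{poisson}. For $x=0$, let $\theta\to-\infty$.
\end{proof}

\end{document}
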